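\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\def\d{\,{\rm d}}
\def\bN{\mathbb N} \def\bR{\mathbb R} \def\bZ{\mathbb Z}
\def\cA{\mathcal A} \def\cB{\mathcal B} \def\cD{\mathcal D} \def\cK{\mathcal K}
\def\bxi{{\boldsymbol{\xi}}}
\def\Bad{\mathbf{Bad}}
\def\dimF{\dim_{\mathrm F}}

\begin{document}

\title[Inhomogeneous Kaufman measures and a large sieve]{Inhomogeneous Kaufman measures and a large sieve for M\"obius phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow, Zafeiropoulos and Zorin constructed measures of almost full dimension, with any Fourier decay exponent below $1/30$, on the set of pairs $(\alpha,\gamma)$ such that $\alpha$ is badly approximable both homogeneously and with shift $\gamma$. We raise $1/30$ to $1/5$. In the frequency dual to the shift, the same measures have any exponent below $1$, and $1$ cannot be increased.
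\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kaufman measures in the plane}

For $\gamma\in\bR$, put
\[
\Bad_\gamma=\Big\{\alpha\in\bR:\inf_{n\in\bN}n\|n\alpha-\gamma\|>0\Big\},
\]
so that $\Bad=\Bad_0$ consists of the badly approximable numbers. Kaufman \cite{Kau} discovered that $\Bad$ carries measures with polynomial Fourier decay and dimension as close to one as desired. Such measures have since become a standard tool in metric diophantine approximation, see \cite{PV,PVZZ}.

An inhomogeneous counterpart was found in \cite{CZZ}. It concerns the set
\[
\cB=\{(\alpha,\gamma)\in\bR^2:\alpha\in\Bad\cap\Bad_\gamma\},
\]
on which the homogeneous and the inhomogeneous conditions hold together. The following is \cite[Theorem 1.1 and Remark 1.2]{CZZ}.

\begin{thm}[Chow--Zafeiropoulos--Zorin, 2023]\label{Old}
Let $0<s<2$ and $0<\eta<1/30$. Some probability measure $\nu$ supported on $\cB$ gives mass $O(r^s)$ to each ball of radius $r$, and satisfies $\widehat\nu(\bxi)\ll(1+|\bxi|)^{-\eta}$ for $\bxi\in\bZ^2$.
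\end{thm}

We multiply the decay exponent by six, and add a much stronger estimate in the second frequency.

\begin{thm}\label{Main}
Let $0<s<2$, $0<\eta<1/5$ and $0<\kappa<1$. Then some compact subset of $\cB$ supports a probability measure $\nu$ for which the following hold.
\begin{enumerate}[(i)]
\item (Frostman dimension) Every ball of radius $r$ has measure $O(r^s)$.
\item (Fourier decay) We have
\begin{equation}\label{Decay}
\widehat\nu(\bxi)\ll(1+|\bxi|)^{-\eta}\qquad(\bxi\in\bR^2).
\end{equation}
\item (Decay in the shift frequency) We have
\begin{equation}\label{ShiftDecay}
\widehat\nu(\xi_1,\xi_2)\ll(1+|\xi_2|)^{-\kappa}\qquad(\xi_1,\xi_2\in\bR).
\end{equation}
\end{enumerate}
\end{thm}

The measure is explicit. Its first marginal lives on $\Bad$, so part (ii) may be compared with what Kaufman's method gives on the line. For measures of dimension $\delta>1/2$, Queff\'elec and Ramar\'e \cite{QR} obtained the first of the exponents
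\[
\frac{\delta(2\delta-1)}{(2\delta+1)(4-\delta)},\qquad
\frac{\delta(2\delta-1)}{(2\delta+1)(3-\delta)}.
\]
Jordan and Sahlsten \cite{JS} extended the method to Gibbs measures. Lequen and Sahlsten \cite{LS} recently sharpened it, reaching the second exponent for Patterson--Sullivan measures of Schottky groups. As $\delta\to1$, these two exponents tend to $1/9$ and $1/6$.

\subsection{Consequences for Fourier dimension}

Part (i) fails for $s=2$, as $\cB$ is Lebesgue null. The other two exponents are limited by the next result, whose short proof follows an idea used by Hambrook and Yu \cite{HY} for badly approximable vectors.

\begin{prop}\label{Upper}
A probability measure supported on a compact subset of $\cB$ cannot satisfy \eqref{Decay} with $\eta>1/2$, nor \eqref{ShiftDecay} with $\kappa>1$.
\end{prop}

Thus the threshold in Theorem \ref{Main}(iii) is optimal. As in \cite{CZZ}, let $\dimF(\cB)$ be the supremum of the numbers $2\eta\le2$ such that \eqref{Decay} holds for a probability measure on a compact subset of $\cB$.

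\begin{cor}
We have $2/5\le\dimF(\cB)\le1$.
\end{cor}

The lower bound supplied by Theorem \ref{Old} is $1/15$. Since $\cB$ has Hausdorff dimension two, the upper bound shows that it is not a Salem set, a point left open in \cite[\S1.4]{CZZ}.

We expect that $\dimF(\cB)=1$, but have not been able to prove this. By projection, it would imply that $\Bad$ is a Salem set. Note that \eqref{ShiftDecay} does give every exponent below $1/2$ in the region $|\xi_2|\ge|\xi_1|^{1/2}$. The shortfall is therefore confined to a parabolic neighbourhood of the $\xi_1$-axis.

\subsection{The method}

As in \cite{CZZ}, we work with a subset of $\cB$ that is preserved by a simultaneous shift of the digits of $\alpha$ and $\gamma$. We use a different digit system, in which $\gamma$ receives one residue class for each long block of partial quotients of $\alpha$. Given $\alpha$, these residues are independent, so the conditional Fourier transform is a product. Averaging this product over $\alpha$, one scale at a time, yields \eqref{ShiftDecay}.

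This leaves frequencies for which $\xi_2$ is so small that $\gamma$ only contributes a smooth amplitude. Self-similarity writes $\widehat\nu(\bxi)$ as an average over an initial segment of the continued fraction and over its tail. Kaufman applies Cauchy--Schwarz in the tail. We apply it in the initial segment, which we index by its last two denominators. We may then extend the sum to all pairs of integers and use Poisson summation. Each dual term is an oscillatory integral operator, and estimating its norm, rather than its kernel, saves a further square root.

The resulting inequality, Proposition \ref{Sieve}, is modelled on the argument of Rankin \cite{Ran} and Selberg \cite{Sel}, which bounds the coefficients of a cusp form of weight $k$ by $O(n^{k/2-1/5})$. This is the origin of our exponent, although no automorphic forms appear in the proof.

\subsection*{Organisation}
Section \ref{Prelim} collects standard facts. Sections \ref{Symbolic} and \ref{Measure} construct the measure and bound its Frostman dimension. The large sieve inequality is proved in Section \ref{SieveSection}, and Theorem \ref{Main} in Section \ref{DecaySection}. Section \ref{UpperSection} contains the proof of Proposition \ref{Upper}.

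\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$ and $\widehat\nu(\bxi)=\int e(-\bxi\cdot\mathbf x)\d\nu(\mathbf x)$. The distance from $x\in\bR$ to $\bZ$ is $\|x\|$, and $|\cdot|$ is the supremum norm of a vector. For a kernel $K$, we let $\|K\|_{\rm op}$ be the norm of the associated operator on $L^2$.

The construction depends on a large integer $R$, and we put
\[
\rho=\frac{\log\log R}{\log R}.
\]
The letter $C$ denotes an absolute constant, which may change between occurrences. We may always assume that $C\le\log R=R^\rho$. The constants implied by $O(\rho)$ in exponents are absolute. Those implied by $\ll$ may depend on $R$, except in Section \ref{SieveSection}, where they are absolute.

\section{Preliminaries}\label{Prelim}

\subsection{Continued fractions}

We refer to \cite{RS} for the facts in this subsection. A \emph{word} is a string $W=(a_1,\ldots,a_{2k})$ of positive integers, always of even length. Let $P/Q=[a_1,\ldots,a_{2k}]$, and let $P'/Q'$ be the preceding convergent. For the empty word, take $P=Q'=0$ and $P'=Q=1$. Then $P'Q-PQ'=1$ and $0\le Q'\le Q$. The map which prefixes $W$ to the continued fraction of $y\in[0,1]$ is
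\begin{equation}\label{g}
g_W(y)=\frac{P+P'y}{Q+Q'y}=\frac PQ+\frac{y}{Q(Q+Q'y)}.
\end{equation}
If $\alpha=g_W(y)$, then
\begin{equation}\label{Errors}
P'-Q'\alpha=\frac1{Q+Q'y},\qquad Q\alpha-P=\frac y{Q+Q'y}.
\end{equation}
Concatenation of words corresponds to multiplication of the matrices $\left(\begin{smallmatrix}P'&P\\Q'&Q\end{smallmatrix}\right)$, and
\begin{equation}\label{Concat}
Q(W)Q(V)\le Q(WV)\le2Q(W)Q(V).
\end{equation}
The \emph{cylinder} $I(W)=g_W([0,1])$ has rational endpoints and length at least $1/(2Q^2)$. Two cylinders have disjoint interiors unless one of the words is a prefix of the other.

A rational number in $(0,1)$ has exactly one expansion of even length. Since $Q'/Q=[a_{2k},\ldots,a_1]$, a word is determined by the pair $(Q',Q)$.

\subsection{Oscillatory integrals}

Besides integration by parts, we need two classical estimates. The first is stationary phase with parameters, see \cite[Theorems 7.7.1 and 7.7.5]{Hor}.

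\begin{lemma}\label{Stationary}
Let $U,V\subseteq\bR^2$ be open, let $f:U\times V\to\bR$ be smooth, and let $a\in C_c^\infty(U)$. Suppose that, for each $\sigma\in V$, the function $f(\cdot,\sigma)$ has a unique critical point $x_\sigma$, at which its Hessian $H_\sigma$ is positive definite. Then, for real $Z$ with $|Z|\ge1$,
\[
\int a(x)e(Zf(x,\sigma))\d x
=\frac{i\,a(x_\sigma)}{Z\sqrt{\det H_\sigma}}\,e(Zf(x_\sigma,\sigma))+O(Z^{-2}),
\]
uniformly for $\sigma$ in compact subsets of $V$.
\end{lemma}

The second is due to H\"ormander, see \cite[Chapter IX, \S1.1]{Ste}.

\begin{lemma}\label{Hormander}
Let $a\in C_c^\infty(\bR^2)$, and let $\phi$ be real and smooth near the support of $a$, with $\partial_s\partial_{s'}\phi\ne0$ there. Then
\[
\|a(s,s')e(Z\phi(s,s'))\|_{\rm op}\ll_{a,\phi}|Z|^{-1/2}\qquad(|Z|\ge1).
\]
\end{lemma}

We also use Hilbert's inequality \cite[Theorem 316]{HLP}, which shows that the kernel $(|s|+|s'|)^{-1}$ defines a bounded operator on $L^2(\bR)$.

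\section{Symbolic dynamics}\label{Symbolic}

\subsection{Blocks and digits}

Let $\cA$ be the set of reduced fractions $p/q$ with
\[
R\le q<2R,\qquad0<p/q\le1/20.
\]
Then $\#\cA\ge R^2/C$. We identify each fraction with its expansion of even length, and call the elements of $\cA$ \emph{blocks}. A non-empty word has denominator at least $2$. Hence, by \eqref{Concat}, no block is a proper prefix of another. It follows that distinct elements of $\cA^n$ concatenate to distinct words, whose cylinders have disjoint interiors.

The \emph{digits} attached to a block $w=p/q$ are the elements of
\[
\cD(w)=\{j\in\bZ:q/3\le j\le2q/3-1\}.
\]
There are at least $q/4$ of them. To each digit we associate the integer $m=m(w,j)$ defined by
\[
mp\equiv j\pmod q,\qquad0\le m<q.
\]

Consider a sequence $(w_i,j_i)_{i\ge1}$, where $w_i=p_i/q_i\in\cA$ and $j_i\in\cD(w_i)$. Put $q_i'=Q'(w_i)$ and $m_i=m(w_i,j_i)$. We reserve the capital letters $P_n,Q_n,P_n',Q_n'$ for the word $w_1\cdots w_n$. By \eqref{Concat},
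\begin{equation}\label{Growth}
R\le q_n\le Q_n/Q_{n-1}\le4R,\qquad R^n\le Q_n\le(4R)^n.
\end{equation}
For $n\ge0$, let $y_n$ be the number with continued fraction $w_{n+1}w_{n+2}\cdots$. It lies in $[0,1/10]$, by \eqref{g}. Now consider the recursion
\begin{equation}\label{Recursion}
u_{n-1}=\frac{j_n}{q_n}+\frac{u_n+m_ny_n/q_n}{q_n+q_n'y_n}\qquad(n\ge1).
\end{equation}
If $u_n\in[1/3,2/3]$, then
\begin{equation}\label{Gap}
u_{n-1}\in\Big[\frac{j_n+3/10}{q_n},\frac{j_n+4/5}{q_n}\Big]\subseteq[1/3,2/3].
\end{equation}
The maps $u_n\mapsto u_{n-1}$ contract by a factor of at least $R$, so \eqref{Recursion} has exactly one solution with every $u_n$ in $[1/3,2/3]$. The point \emph{coded} by the sequence is
\[
(\alpha,\gamma)=(y_0,u_0).
\]
Deleting the first $n$ terms of the sequence replaces this point by $(y_n,u_n)$. We write $\cB_R$ for the set of all coded points.

\subsection{The coded points are badly approximable}

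Put $\delta_n=(Q_n+Q_n'y_n)^{-1}$, so that $\delta_0=1$ and $\delta_n=\delta_{n-1}/(q_n+q_n'y_n)$. By \eqref{Errors},
\begin{equation}\label{Linear}
\delta_n=P_n'-Q_n'\alpha,\qquad\delta_ny_n=Q_n\alpha-P_n.
\end{equation}
Multiplying \eqref{Recursion} by $\delta_{n-1}$ and summing, we obtain
\begin{equation}\label{Series}
\gamma=\sum_{i=1}^n\frac{j_i\delta_{i-1}+m_i\delta_iy_i}{q_i}+\delta_nu_n.
\end{equation}

\begin{lemma}\label{Affine}
There are integers $M_n,M_n'$, depending only on the first $n$ terms of the sequence, such that
\[
\gamma=M_n\alpha-M_n'+\delta_nu_n,\qquad|M_n|\le2Q_n.
\]
\end{lemma}

\begin{proof}
Let $m_i'=(m_ip_i-j_i)/q_i$, which is an integer. By \eqref{g}, the $i$th summand in \eqref{Series} equals $\delta_{i-1}(m_iy_{i-1}-m_i')$. By \eqref{Linear}, this is a linear polynomial in $\alpha$ with integer coefficients. The coefficient of $\alpha$ is $(m_iQ_i-j_iQ_{i-1}')/q_i$, which has absolute value at most $Q_i$. Finally, $Q_1+\cdots+Q_n\le2Q_n$.
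\end{proof}

\begin{lemma}\label{Inside}
The set $\cB_R$ is a compact subset of $\cB$.
\end{lemma}

\begin{proof}
By \eqref{g} and Lemma \ref{Affine}, the first $n$ terms determine $(\alpha,\gamma)$ up to $O(R^{-n})$. So the coding is continuous, and $\cB_R$ is compact.

Let $(\alpha,\gamma)\in\cB_R$. The partial quotients of $\alpha$ are below $2R$, whence $\alpha\in\Bad$. By Lemma \ref{Affine} and \eqref{Linear},
\[
Q_n\gamma\equiv\frac{M_ny_n+Q_nu_n}{Q_n+Q_n'y_n}\pmod1.
\]
The right-hand side lies in $[4/33,13/15]$, so $\|Q_n\gamma\|\ge1/10$. We conclude by a classical transference argument, cf.\ \cite[Chapter V]{Cas}. Given $k\in\bN$, let $n$ be least with $Q_n\ge20k$. Then $Q_n\le80Rk$, and
\[
\frac1{10}\le\|Q_n\gamma\|\le Q_n\|k\alpha-\gamma\|+k\|Q_n\alpha\|
\le80Rk\|k\alpha-\gamma\|+\frac1{20}.
\]
Therefore $\alpha\in\Bad_\gamma$.
\end{proof}

\section{A measure of Kaufman type}\label{Measure}

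\subsection{Construction}

Choose the pairs $(w_i,j_i)$ independently at random, taking $w_i$ uniformly from $\cA$ and then $j_i$ uniformly from $\cD(w_i)$. Let $\nu$ be the law of the coded point $(\alpha,\gamma)$, and let $\mu$ be the law of $\alpha$. We record two immediate consequences of the definition.
\begin{enumerate}[(a)]
\item The point $(y_n,u_n)$ has law $\nu$, and is independent of the first $n$ pairs.
\item The number $\alpha$ determines all the blocks. Conditionally on $\alpha$, the digits $j_i\in\cD(w_i)$ are independent and uniform.
\end{enumerate}

\subsection{Frostman dimension}

\begin{lemma}\label{Frostman}
If $J$ and $J'$ are intervals of length $r\le1$, then
\[
\mu(J)\ll r^{1-O(\rho)},\qquad\nu(J\times J')\ll r^{2-O(\rho)}.
\]
\end{lemma}

\begin{proof}
We may assume that $r<1/4$. Let $n$ be greatest with $r\le(4R)^{-2n}/2$. The cylinders of the words in $\cA^n$ have length at least $r$, so $J$ meets at most three of them. Hence
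\[
\mu(J)\le3(\#\cA)^{-n}\le3(C/R^2)^n\ll r^{1-O(\rho)}.
\]

Next, fix $\alpha$. Suppose that two sequences of digits first differ at the index $i$. By \eqref{Gap} and \eqref{Series}, the corresponding values of $\gamma$ differ by at least
\[
\frac{\delta_{i-1}}{2q_i}\ge\frac1{4Q_i}\ge\frac{(4R)^{-i}}4.
\]
Let $n$ now be greatest with $r<(4R)^{-n}/4$. Then the event $\gamma\in J'$ determines $j_1,\ldots,j_n$, so its conditional probability is at most $(4/R)^n\ll r^{1-O(\rho)}$. Integrating over $\alpha\in J$ gives the second bound.
\end{proof}

\section{A large sieve inequality}\label{SieveSection}

This section does not involve the measure. Its purpose is to prove the following.

\begin{prop}\label{Sieve}
Let $B\ge2$, $\lambda\ge1$ and $F\in L^2([0,1/5])$. Then
\[
\sum_{B\le d\le2B}\ \sum_{0\le c\le d}
\bigg|\int_0^{1/5}F(y)\,e\Big(\frac{\lambda B^2y}{d(cy+d)}\Big)\d y\bigg|^2
\ll\Big(\frac{B^2}\lambda+\lambda^{1/2}\Big)\|F\|_2^2.
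\]
\end{prop}

Fix a smooth function $\omega:\bR\to[0,1]$, supported in $[1/2,4]$ and equal to $1$ on $[1,3]$. For $v=(v_1,v_2)\in\bR^2$ and $y,y'\in[0,1/5]$, write
\[
X=v_1y+v_2,\qquad Y=v_1y'+v_2,\qquad\Delta=y-y',
\]
and define
\[
k_v(y,y')=\omega(X)\omega(Y)\,e\Big(\frac{\lambda\Delta}{XY}\Big).
\]
If $g$ is a real M\"obius map of determinant one with bottom row $v$, then $g(y)-g(y')=\Delta/(XY)$. Consequently
\begin{equation}\label{Positive}
\iint k_v(y,y')F(y)\overline{F(y')}\d y\d y'
=\bigg|\int F(y)\omega(X)e(\lambda g(y))\d y\bigg|^2\ge0.
\end{equation}
For $v=0$, the kernel vanishes.

\subsection{The dual operators}

For $\zeta\in\bR^2$ and $y\ne y'$, put
\[
L_\zeta(y,y')=\int_{\bR^2}k_v(y,y')e(\zeta\cdot v)\d v.
\]

\begin{lemma}\label{Dual}
If $|\zeta|\ge1$, then $\|L_\zeta\|_{\rm op}\ll|\zeta|^{-3/2}$. Moreover, there is an absolute constant $C_0$ such that $\|L_\zeta\|_{\rm op}\ll|\zeta|^{-3}$ whenever $|\zeta|\ge C_0\lambda$.
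\end{lemma}

\begin{proof}
Set
\[
\Lambda=\lambda\Delta,\qquad a=\frac{\zeta_1-\zeta_2y'}\Delta,\qquad b=\frac{\zeta_2y-\zeta_1}\Delta.
\]
Then
\begin{equation}\label{ab}
\zeta_1=ay+by',\qquad\zeta_2=a+b,
\end{equation}
so that $\zeta\cdot v=aX+bY$ and $|\zeta|\le|a|+|b|$. Taking $X$ and $Y$ as the variables of integration gives
\begin{equation}\label{XY}
L_\zeta(y,y')=\frac1{|\Delta|}\iint\omega(X)\omega(Y)\,e\Big(\frac\Lambda{XY}+aX+bY\Big)\d X\d Y.
\end{equation}
At a critical point of the phase in $[1/2,4]^2$, the ratios $a/\Lambda=X^{-2}Y^{-1}$ and $b/\Lambda=X^{-1}Y^{-2}$ lie in $[1/64,8]$. Fix $\chi\in C_c^\infty((0,\infty)^2)$ equal to $1$ on $[1/128,16]^2$, and write
\[
L_\zeta=L^\sharp+L^\flat,\qquad L^\sharp=\chi(a/\Lambda,b/\Lambda)L_\zeta.
\]

\emph{The non-stationary part.} Suppose that $\chi(a/\Lambda,b/\Lambda)\ne1$. By homogeneity and compactness, the gradient of the phase in \eqref{XY} has size $\gg|\Lambda|+|a|+|b|$ throughout $[1/2,4]^2$. Each derivative of the phase is $\ll|\Lambda|+|a|+|b|$. Integrating by parts four times, we find that
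\[
L^\flat(y,y')\ll\frac1{|\Delta|(|a|+|b|)^4}
\le\frac{|\zeta|^{-3}}{|\zeta_1-\zeta_2y|+|\zeta_1-\zeta_2y'|}.
\]
If $|\zeta_1|\ge|\zeta_2|$, then the last denominator is at least $1$. Otherwise $|\zeta_2|\ge1$, so it is at least $|y-\zeta_1/\zeta_2|+|y'-\zeta_1/\zeta_2|$, and Hilbert's inequality applies. In both cases,
\[
\|L^\flat\|_{\rm op}\ll|\zeta|^{-3}.
\]

\emph{The stationary part.} Suppose that $L^\sharp$ is not identically zero. Where it is non-zero, the numbers $a,b,\Lambda$ have the same sign and comparable sizes. By \eqref{ab}, this forces $|\zeta_1|\le|\zeta_2|\ll\lambda$, which already proves the second assertion.

Put $Z=\zeta_2$, so that $|Z|=|\zeta|$, and substitute
\[
y=\frac{\zeta_1}{\zeta_2}+\frac{Zs}\lambda,\qquad y'=\frac{\zeta_1}{\zeta_2}-\frac{Zs'}\lambda.
\]
Then
\[
\Lambda=Z(s+s'),\qquad a=\frac{Zs'}{s+s'},\qquad b=\frac{Zs}{s+s'}.
\]
The substitution preserves the operator norm if we multiply the kernel by $|Z|/\lambda$. Dropping the restriction $y,y'\in[0,1/5]$ cannot decrease the norm. Thus $\|L^\sharp\|_{\rm op}\le\|S_Z\|_{\rm op}$, where
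\[
S_Z(s,s')=\chi_1(s,s')\iint\omega(X)\omega(Y)e(Zf)\d X\d Y,
\]
\[
f=\frac{s+s'}{XY}+\frac{s'X}{s+s'}+\frac{sY}{s+s'},\qquad
\chi_1(s,s')=\frac{1}{|s+s'|}\,\chi\Big(\frac{s'}{(s+s')^2},\frac s{(s+s')^2}\Big).
\]
The two arguments of $\chi$ here add up to $1/(s+s')$. Hence $\chi_1$ is a fixed smooth function with compact support in $(0,\infty)^2$.

For $s,s'>0$, the Hessian of $f$ in $(X,Y)\in(0,\infty)^2$ is positive definite. There is a unique critical point, depending smoothly on $(s,s')$, at which the three terms of $f$ are equal. Their product is $ss'/(s+s')$, so the critical value is
\[
\phi(s,s')=3\Big(\frac1s+\frac1{s'}\Big)^{-1/3}.
\]
By Lemma \ref{Stationary}, there is a fixed $\chi_2\in C_c^\infty((0,\infty)^2)$ such that
\[
S_Z(s,s')=Z^{-1}\chi_2(s,s')e(Z\phi(s,s'))+O(Z^{-2}|\chi_1(s,s')|).
\]
The error term has operator norm $O(Z^{-2})$. Since
\[
\partial_s\partial_{s'}\phi=\frac4{3(ss')^2}\Big(\frac1s+\frac1{s'}\Big)^{-7/3}\ne0,
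\]
Lemma \ref{Hormander} bounds the norm of the main term by $O(|Z|^{-3/2})$.
\end{proof}

\subsection{Poisson summation}

\begin{proof}[Proof of Proposition \ref{Sieve}]
Fix a Schwartz function $\psi\ge0$ such that $\psi\ge1$ on $[0,2]$ and $\widehat\psi$ is supported in $[-1,1]$. Put
\[
\cK(y,y')=\sum_{v\in B^{-1}\bZ^2}\psi(v_1)k_v(y,y').
\]
The term $(c,d)$ in the proposition equals \eqref{Positive} with $v=(c,d)/B$, since then $\omega(X)=1$. By positivity, the whole sum is at most $\|\cK\|_{\rm op}\|F\|_2^2$.

For fixed $\lambda$, the function $v\mapsto\psi(v_1)k_v(y,y')$ is Schwartz, uniformly in $y$ and $y'$. Poisson summation therefore gives the uniformly convergent expansion
\[
\cK=B^2\sum_{h\in\bZ^2}\cK_h,\qquad
\cK_h=\int_{\bR^2}\psi(v_1)k_v\,e(Bh\cdot v)\d v.
\]

When $h=0$, we integrate by parts twice in $v_2$. On the support of $k_v$, the derivative
\[
\partial_{v_2}(XY)^{-1}=-(X+Y)(XY)^{-2}
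\]
is bounded away from zero, and the higher derivatives in $v_2$ are bounded, uniformly in $v_1$. Hence $\cK_0(y,y')\ll(1+\lambda|y-y'|)^{-2}$, and Schur's test gives $\|\cK_0\|_{\rm op}\ll1/\lambda$.

When $h\ne0$, Fourier inversion gives
\[
\cK_h=\int_{-1}^1\widehat\psi(\tau)L_{Bh+(\tau,0)}\d\tau,
\]
and here $|Bh+(\tau,0)|\ge B|h|/2\ge1$. By Lemma \ref{Dual},
\[
\sum_{h\ne0}\|\cK_h\|_{\rm op}
\ll\sum_{0<|h|\le2C_0\lambda/B}(B|h|)^{-3/2}+\sum_{h\ne0}(B|h|)^{-3}
\ll\frac{\lambda^{1/2}}{B^2}.
\]
Therefore $\|\cK\|_{\rm op}\ll B^2/\lambda+\lambda^{1/2}$.
\end{proof}

\section{Polynomial Fourier decay}\label{DecaySection}

\subsection{The shift frequency}

For a block $w=p/q$ and $t,z\in\bR$, define
\[
E_w(t,z)=\frac1{\#\cD(w)}\bigg|\sum_{j\in\cD(w)}e\Big(\frac{jt+m(w,j)z}q\Big)\bigg|.
\]

\begin{lemma}\label{Digits}
For every block $w$ and all $t_0,z_0\in\bR$, we have
\[
\sum_{h=0}^{4R}\sup\{E_w(t,z):|t-t_0|\le1,\ |z-z_0-h|\le1\}\le C(\log R)^2.
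\]
\end{lemma}

\begin{proof}
Let $\theta(x)=(1+q\|x/q\|)^{-1}$. Moving $x$ by at most $1$ changes $\theta(x)$ by a factor of at most $2$. The sum of $\theta(x+h)$ over a complete set of residues $h$ modulo $q$ is at most $C\log q$. Further, a sum of $e(jx/q)$ over at most $q$ consecutive integers $j$ has modulus at most $2q\theta(x)$.

Fourier inversion modulo $q$ now gives
\[
e(mz/q)=\sum_{\ell\bmod q}c_\ell\,e(\ell m/q)\quad(0\le m<q),\qquad|c_\ell|\le2\theta(z-\ell).
\]
Let $\bar p$ be the inverse of $p$ modulo $q$, so that $m(w,j)\equiv j\bar p$. Summing over $j$, we obtain
\[
E_w(t,z)\le C\sum_{\ell\bmod q}\theta(z-\ell)\theta(t+\ell\bar p).
\]
The $h$th supremum is thus at most $C\sum_\ell\theta(z_0+h-\ell)\theta(t_0+\ell\bar p)$. Sum first over $h$ and then over $\ell$, recalling that $R\le q<2R$.
\end{proof}

\begin{prop}\label{Second}
We have $\widehat\nu(\xi_1,\xi_2)\ll(1+|\xi_2|)^{-1+O(\rho)}$.
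\end{prop}

\begin{proof}
We may assume that $T=|\xi_2|$ is large in terms of $R$. Let $n$ be greatest with $2(4R)^{n+1}\le T$, so that
\begin{equation}\label{nT}
T^{1-O(\rho)}\ll R^n\le T.
\end{equation}
For $\alpha$ in the support of $\mu$, put $G_i(\alpha)=E_{w_i}(t_i,z_i)$, where
\[
t_i=T\delta_{i-1}=T(P_{i-1}'-Q_{i-1}'\alpha),\qquad z_i=T\delta_iy_i=T(Q_i\alpha-P_i).
\]
Conditionally on $\alpha$, the $n+1$ terms on the right of \eqref{Series} are independent. Hence
\begin{equation}\label{Product}
|\widehat\nu(\xi_1,\xi_2)|\le\int G_1\cdots G_n\d\mu.
\end{equation}

For $0\le i\le n$, let $A_i$ be the supremum of
\[
\int_JG_{i+1}\cdots G_n\d\mu
\]
over all $W\in\cA^i$ and all intervals $J\subseteq I(W)$ of length at most $1/(TQ(W))$. By Lemma \ref{Frostman}, we have $A_n\ll(TR^n)^{-1+O(\rho)}$. We claim that
\begin{equation}\label{Step}
A_{i-1}\le C(\log R)^2A_i\qquad(1\le i\le n).
\end{equation}

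Let $W$ and $J$ be as in the definition of $A_{i-1}$. By \eqref{Growth} and the choice of $n$, each cylinder $I(Ww)$ with $w\in\cA$ has length at least
\[
\frac1{2Q_i^2}\ge\frac1{2(4R)^{n+1}Q_{i-1}}\ge\frac1{TQ_{i-1}}.
\]
So $J$ meets at most three of these cylinders. Let $J'$ be its intersection with one of them. On $J'$, the block $w_i$ is fixed and $t_i$ varies by at most $1$. Moreover, $z_i$ is a linear function of slope $TQ_i$, and varies by at most $Q_i/Q_{i-1}\le4R$.

Cut $J'$ into consecutive intervals of length $1/(TQ_i)$, the last possibly shorter. On each piece, the integral of $G_{i+1}\cdots G_n$ is at most $A_i$. By Lemma \ref{Digits}, the suprema of $G_i$ on the pieces add up to at most $C(\log R)^2$. This proves \eqref{Step}.

Finally, cover $[0,1]$ by at most $2T$ intervals of length at most $1/T$. By \eqref{Product}, \eqref{Step} and \eqref{nT},
\[
|\widehat\nu(\xi_1,\xi_2)|\le2TA_0\ll TR^{3\rho n}(TR^n)^{-1+O(\rho)}\ll T^{-1+O(\rho)}.\qedhere
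\]
\end{proof}

\subsection{A comparison lemma}

We next transfer Proposition \ref{Sieve} from Lebesgue measure to $\nu$. A comparison of this kind is present in all versions of Kaufman's method. We use smoothing, as in \cite{LS}, together with a separation of variables. Given $N>0$ and $T\in\bR$, write
\[
\Theta(c,d,M)=\int e\Big(\frac{Ny}{d(cy+d)}+T\,\frac{u+My/d}{cy+d}\Big)\d\nu(y,u).
\]

\begin{lemma}\label{Comparison}
Let $B\ge2$, and suppose that $\lambda=N/B^2\ge10$ and $|T|\le B$. Then
\[
\sum_{B\le d\le2B}\ \sum_{0\le c\le d}\ \max_{|M|\le2d}|\Theta(c,d,M)|^2
\ll\Big(\frac{B^2}\lambda+\lambda^{1/2}\Big)\lambda^{O(\rho)}.
\]
\end{lemma}

\begin{proof}
The vector $v=(c,d,M)/B$ lies in the box $V=[0,2]\times[1,2]\times[-4,4]$. Let $(y,u)\in\cB_R$ and $y\le x\le y+1/\lambda$, so that $x\in[0,1/5]$. The integrand of $\Theta$ equals
\[
e\Big(\frac{Nx}{d(cx+d)}\Big)H(v;x,y,u),
\]
where
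\[
H(v;x,y,u)=e\Big(-\frac{\lambda(x-y)}{(v_1x+v_2)(v_1y+v_2)}+\frac TB\cdot\frac{u+v_3y/v_2}{v_1y+v_2}\Big).
\]
On the $1/4$-neighbourhood of $V$, each derivative of $H$ in $v$ is bounded by an absolute constant. Multiply $H$ by a fixed smooth cutoff, equal to $1$ on $V$ and supported in this neighbourhood, and expand in a Fourier series of period $10$. For $v\in V$, this gives
\[
H(v;x,y,u)=\sum_{k\in\bZ^3}H_k(x,y,u)e(k\cdot v/10),\qquad H_k\ll(1+|k|)^{-4}.
\]
Averaging over $x\in[y,y+1/\lambda]$, we deduce that
\[
|\Theta(c,d,M)|\le\sum_{k\in\bZ^3}\bigg|\int_0^{1/5}F_k(x)\,e\Big(\frac{Nx}{d(cx+d)}\Big)\d x\bigg|,
\]
where
\[
F_k(x)=\lambda\int_{x-1/\lambda\le y\le x}H_k(x,y,u)\d\nu(y,u).
\]
The functions $F_k$ do not depend on $c$, $d$ or $M$. We have $\|F_k\|_1\ll(1+|k|)^{-4}$, while Lemma \ref{Frostman} gives $\|F_k\|_\infty\ll(1+|k|)^{-4}\lambda^{O(\rho)}$. Therefore
\[
\sum_k\|F_k\|_2\ll\lambda^{O(\rho)}.
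\]
The result follows from Minkowski's inequality and Proposition \ref{Sieve}.
\end{proof}

\subsection{The first frequency}

\begin{prop}\label{First}
We have $\widehat\nu(\xi_1,\xi_2)\ll(1+|\xi_1|)^{-1/5+O(\rho)}$.
\end{prop}

\begin{proof}
After complex conjugation if necessary, we may write $\bxi=(-N,-T)$ with $N\ge0$. We may assume that $N$ is large in terms of $R$. By Proposition \ref{Second}, we may also assume that $|T|\le N^{1/5}$. Let $n$ be least with $R^n\ge N^{3/10}$. Then
\begin{equation}\label{Range}
N^{3/10}\le R^n\le(4R)^n\ll N^{3/10+O(\rho)},
\end{equation}
and in particular $(4R)^n\le N^{1/3}$.

Condition on the first $n$ pairs $(w_i,j_i)$, and abbreviate
\[
(c,d,M)=(Q_n',Q_n,M_n),\qquad(y,u)=(y_n,u_n).
\]
By \eqref{g} and Lemma \ref{Affine},
\[
\alpha=\frac{P_n}d+\frac y{d(cy+d)},\qquad
\gamma=\frac{MP_n}d-M_n'+\frac{u+My/d}{cy+d}.
\]
As $(y,u)$ has conditional law $\nu$, the conditional expectation of $e(N\alpha+T\gamma)$ has modulus $|\Theta(c,d,M)|$. The pair $(c,d)$ determines $w_1,\ldots,w_n$, so it takes each value with probability at most $(\#\cA)^{-n}$. By Cauchy--Schwarz,
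\[
|\widehat\nu(\bxi)|^2\le(\#\cA)^{-n}\sum_{R^n\le d\le(4R)^n}\ \sum_{0\le c\le d}\ \max_{|M|\le2d}|\Theta(c,d,M)|^2.
\]

Split the range of $d$ into the intervals $[B,2B]$, where $B=2^iR^n$ and $0\le i<2n$. For each of them, we have $|T|\le B$ and $N/B^2\ge N^{1/3}\ge10$. By Lemma \ref{Comparison} and \eqref{Range}, each interval contributes
\[
\ll\Big(\frac{B^4}N+\frac{N^{1/2}}B\Big)N^{O(\rho)}\ll N^{1/5+O(\rho)}
\]
to the double sum. Since $n\ll\log N$ and
\[
(\#\cA)^{-n}\le(C/R^2)^n\ll N^{-3/5+O(\rho)},
\]
we conclude that $|\widehat\nu(\bxi)|^2\ll N^{-2/5+O(\rho)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $R$ so large that $\rho$ is sufficiently small in terms of $s$, $\eta$ and $\kappa$. By Lemma \ref{Inside}, the measure $\nu$ is supported on a compact subset of $\cB$. Lemma \ref{Frostman} gives (i), and Proposition \ref{Second} gives (iii). For (ii), use Proposition \ref{First} when $|\xi_1|\ge|\xi_2|$, and Proposition \ref{Second} otherwise.
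\end{proof}

\section{Limits on the rate of decay}\label{UpperSection}

\begin{proof}[Proof of Proposition \ref{Upper}]
Let $\nu$ now be any probability measure on a compact subset of $\cB$ which satisfies one of the two bounds. Its support is covered by the closed sets
\[
Z_c=\{(\alpha,\gamma):q\|q\alpha-\gamma\|\ge c\text{ for all }q\in\bN\}\qquad(1/c\in\bN).
\]
By Baire's theorem, some $Z_c$ contains a non-empty, relatively open subset of the support. Multiplying $\nu$ by a smooth bump function convolves $\widehat\nu$ with a Schwartz function, which preserves both \eqref{Decay} and \eqref{ShiftDecay}. After normalising, we may therefore assume that $\nu$ is supported on $Z_c\cap\cB$.

Fix $\varphi\in C_c^\infty((-1,1))$ with integral $1$. Let $Q\in\bN$, and put $\delta=c/(2Q)$. For $Q<q\le2Q$, the function
\[
\frac1\delta\sum_{p\in\bZ}\varphi\Big(\frac{q\alpha-\gamma-p}\delta\Big)
=\sum_{j\in\bZ}\widehat\varphi(\delta j)e(j(q\alpha-\gamma))
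\]
vanishes on $Z_c$. Integrating against $\nu$ and averaging over $q$ yields
\begin{equation}\label{Identity}
\sum_{j\ne0}\widehat\varphi(\delta j)\,\frac1Q\sum_{Q<q\le2Q}\widehat\nu(-jq,j)=-1.
\end{equation}
It suffices to show that the left-hand side tends to zero as $Q\to\infty$.

Suppose that \eqref{Decay} holds with $\eta>1/2$. We may take $\eta<1$, and then the left-hand side is $O(Q^{-\eta}\delta^{\eta-1})=O(Q^{1-2\eta})$.

Suppose instead that \eqref{ShiftDecay} holds with $\kappa>1$. Since $\alpha$ is irrational on the support of $\nu$, the average over $q$ in \eqref{Identity} tends to zero for each fixed $j\ne0$. This average is $O(|j|^{-\kappa})$ uniformly in $Q$, so dominated convergence completes the proof.
\end{proof}

\end{document}
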